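\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\D}{{\rm D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\ka}{\mathcal A}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\kn}{\mathcal N}
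\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\ku}{\mathcal U}
\newcommand{\kb}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Autoequivalences of the cubic K3 category]{Autoequivalences of the cubic K3 category\\ via lines and points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts determined the autoequivalences of the K3 category $\ka_X$ of a very general cubic fourfold $X$ by deforming them to twisted K3 surfaces.

We give a short proof that takes place on the given cubic. It uses no deformation theory, K3 surfaces, Torelli theorems or Bridgeland stability conditions, and it shows that $\Aut(\ka_X)\cong\Aut(X)\times\ZZ$ for every non-special $X$.
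\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic and let
$$\ka_X\coloneqq\langle\ko,\ko(1),\ko(2)\rangle^\perp\subset\Db(X)$$
be Kuznetsov's K3 category. An autoequivalence of $\ka_X$ is a \emph{FM-autoequivalence} if its composition with the projection from and the inclusion into $\Db(X)$ has a Fourier--Mukai kernel. Their group $\Aut(\ka_X)$ acts on the Mukai lattice $\widetilde H(\ka_X,\ZZ)$ of Addington and Thomas \cite{AT}. The \emph{symplectic} subgroup $\Aut_s(\ka_X)$ is the kernel of the action on $\widetilde H^{2,0}$. The cubic is \emph{non-special} if $H^{2,2}(X,\ZZ)$ has rank one.

\subsection{} Our aim is a new proof of the central result of \cite{Huy}, Theorem 1.2 there.

\begin{thm}[Huybrechts]\label{thm:main}
{\rm i)} If $X$ is very general, then $\Aut(\ka_X)$ and $\Aut_s(\ka_X)$ are infinite cyclic, and the subgroups
$$\ZZ\cdot[1]\subset\Aut(\ka_X)\quad\text{and}\quad\ZZ\cdot[2]\subset\Aut_s(\ka_X)$$
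both have index three.

{\rm ii)} If $X$ is non-special, then $\Aut(\ka_X)$ preserves the orientation of the four positive directions of $\widetilde H(\ka_X,\ZZ)$.
\end{thm}

We prove a more precise statement. Let $\tau$ be Kuznetsov's cube root of the shift, recalled in Section \ref{sec:facts}.

\begin{thm}\label{thm:nonspecial}
For every non-special cubic $X$, the map $(\sigma,k)\mapsto\sigma_*\circ\tau^k$ is an isomorphism
$$\Aut(X)\times\ZZ\cong\Aut(\ka_X).$$
\end{thm}

The idea is the following. The projection of a skyscraper sheaf to $\ka_X$ has only two cohomology sheaves. As a consequence, a single tilt of $\Coh(X)$ restricts to a bounded t-structure on $\ka_X$. Mukai's inequality places the objects with $\chi(E,E)=-2$ and $\ext^1(E,E)=4$ in the heart, up to shift. The heart is so close to $\Coh(X)$ that slopes and Chern classes suffice to classify them: up to powers of $\tau$, they are the lines on $X$. An autoequivalence thus permutes the lines, then the points, and this determines its kernel.

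\subsection{} The proof in \cite{Huy} deforms an autoequivalence to cubics whose K3 category is that of a twisted or untwisted K3 surface. It requires the main theorem of \cite{AT} and its twisted extension, hence also the description of the image of the period map. It further uses the Global Torelli theorem, the orientation theorem for K3 surfaces \cite{HMS09}, and the description of autoequivalences of generic twisted K3 surfaces \cite{HMS08}.

The closest later work rests on the stability conditions of Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS}, whose construction passes through Clifford modules on $\PP^3$ and a Bogomolov inequality for them. With these, Li, Pertusi and Zhao \cite{LPZ} realize the Fano variety of lines as a moduli space of stable objects. Feyzbakhsh and Pertusi \cite[Cor.\ 3.9]{FP} show that for non-special $X$ the stability conditions form a single $\widetilde{\rm GL}{}_2^+(\mathbb R)$-orbit. Our Sections \ref{sec:minimal} and \ref{sec:Fano} are an elementary substitute for this theory.

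None of these results is used below, nor is any statement from \cite{Huy}. About $\ka_X$ we assume only the two basic facts in Section \ref{sec:facts}. The other inputs are classical and are stated where they occur.

\subsection{} Several ideas are borrowed. Tilting a noetherian heart so that a projection functor becomes right t-exact is the method of Kuznetsov, Liu and Perry \cite{KLP}. What we add is that it applies to the left projection onto $\ka_X$, with control of the slopes. The use of Mukai's inequality \cite{Mukai} in a category without rigid objects follows \cite{HMS08}; see also \cite{BMMS} and \cite[App.\ A]{BLMS}. Detecting a missing object by a top Chern class is Mukai's connectedness argument, cf.\ \cite[Sec.\ 4]{KLS}. The objects attached to lines and to points come from \cite{KM} and \cite{AL,Ouchi}, respectively, and the latter are used to identify Fourier--Mukai functors in \cite[Sec.\ 5]{LPZ}.

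\subsection{} Section \ref{sec:cat} constructs the t-structures. Section \ref{sec:minimal} orders the minimal objects, which already settles the orientation. Section \ref{sec:Fano} classifies them, and Section \ref{sec:proofs} deduces the two theorems.

\section{The cubic K3 category}\label{sec:cat}

From now on $X$ is non-special and $\ka\coloneqq\ka_X$. In particular, $X$ contains no plane \cite[Sec.\ 4]{Has}. We write $\D^{\le0}$, $\D^{\ge0}$ and $\kh^j$ for the standard t-structure on $\Db(X)$ and its cohomology sheaves. The hyperplane class $h$ generates ${\rm Pic}(X)$. We define the degree by ${\rm c}_1(E)=\deg(E)\,h$, and stability refers to the slope $\deg/\rk$. Restrictions $E|_\ell$ and duals $E^\vee$ are derived.

\subsection{}\label{sec:facts} By Serre duality, $\ka={}^\perp\langle\ko(-3),\ko(-2),\ko(-1)\rangle$. Therefore
$$\DD E\coloneqq E^\vee(-1)[1]$$
is an anti-autoequivalence of $\ka$. The left and right adjoints $i^*,i^!\colon\Db(X)\to\ka$ of the inclusion are compositions of mutations, hence Fourier--Mukai functors. We use the following two facts.

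\smallskip
(K) The shift $[2]$ is a Serre functor of $\ka$. The functor $E\mapsto i^*(E(1))[-1]$ is an autoequivalence of $\ka$, and its inverse $\tau$ satisfies $\tau^3\cong[1]$. See \cite[Sec.\ 4]{Kuz04} and \cite{Kuz19}.

\smallskip
(AT) The lattice $\widetilde H(\ka,\ZZ)$ is the topological K-group of $\ka$ with the form $-\chi$. For a line $\ell\subset X$, the classes $\lambda_j\coloneqq[i^*\ko_\ell(j)]$, $j=1,2$, satisfy $\lambda_j^2=2$ and $(\lambda_1.\lambda_2)=-1$. The Mukai vector identifies the orthogonal complement of $A_2\coloneqq\langle\lambda_1,\lambda_2\rangle$ with $H^4(X,\ZZ)_{\rm prim}$, and $\widetilde H^{2,0}$ with $H^{3,1}(X)$. See \cite[Sec.\ 2]{AT}.

\smallskip
The lattice $A_2$ has no proper integral overlattice. As $X$ is non-special, it follows that $[E]\in A_2$ for all $E\in\ka$. Comparing Serre functors and passing to right adjoints, one obtains from (K)
\begin{gather}
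i^!G\cong i^*(G(3))[-2],\qquad \tau^2E\cong i^*(E(1)),\label{eq:adj}\\
\tau E\cong i^!(E(-1))[1]\cong\Cone\big(E\to R\Hom(E,\ko)^*\otimes\ko\big)(-1).\label{eq:tau}
\end{gather}
The last formula shows that $\tau$ preserves $\ka\cap\D^{\le0}$.

\subsection{} For a point $x\in X$ and a line $\ell\subset X$ put
$$K_x\coloneqq i^!\ko_x,\qquad F_\ell\coloneqq i^!\ko_\ell(-2),\qquad Q_\ell\coloneqq i^!\ko_\ell(-1).$$
If $x\in\ell$, there is an exact triangle
\begin{equation}\label{eq:tri}
F_\ell\to Q_\ell\to K_x.
\end{equation}
Let $W_x,W_\ell\subset H^0(\ko(1))$ be the spaces of linear forms vanishing on $x$ and on $\ell$.

\begin{lem}\label{lem:objects}
{\rm i)} The object $K_x$ is concentrated in degrees $-1$ and $0$. One has $\kh^0(K_x)\cong\ko_x$, and $\kh^{-1}(K_x)$ is torsion free and semistable of slope $-1/2$.

{\rm ii)} The object $F_\ell$ is the sheaf $\ker(W_\ell\otimes\ko\to\ko(1))$. It is stable of rank $3$ and degree $-1$, and it fails to be locally free exactly along $\ell$.

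{\rm iii)} One has $Q_\ell\cong\tau^2F_\ell\cong\DD F_\ell\in\D^{\le0}$ and $\kh^0(Q_\ell)\cong\ko_\ell(-1)$.
\end{lem}

\begin{proof}
For $W=W_x$ or $W_\ell$, the sheaf $N_W\coloneqq\ker(W\otimes\ko\to\ko(1))$ has degree $-1$. Suppose it has a subsheaf $G$ of rank $r>0$ and degree $\ge0$. Then the non-zero map $\det G\to\bigwedge^rW\otimes\ko$ is constant, so $G$ agrees generically with $W'\otimes\ko$ for a subspace $0\neq W'\subset W$. This is absurd, as no non-zero linear form vanishes on $X$. Thus $N_W$ is stable.

The two complexes
$$\textstyle\bigwedge^2W_x\otimes\ko\to W_x\otimes\ko(1)\to\ko(2)\to\ko_x
\quad\text{and}\quad W_\ell\otimes\ko\to\ko(1)\to\ko_\ell(1)$$
lie in $\ka$. Indeed, after twisting by $\ko$, $\ko(-1)$ or $\ko(-2)$, their terms have no higher cohomology and their global sections form exact sequences. With the last term in degree $0$, they therefore represent $i^*\ko_x\cong K_x[2]$ and $i^*\ko_\ell(1)\cong F_\ell[2]$. This gives ii), since $\ko_\ell$ has projective dimension three along $\ell$.

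Without its last term, the first complex is a truncated Koszul complex. Away from $x$ it is exact except on the left, where the kernel is $\bigwedge^2N_{W_x}$. At $x$ it is built on five generators of the maximal ideal of a four-dimensional regular local ring, so its zeroth and first homology are both $\ko_x$. The last term cancels the zeroth homology. In characteristic zero, exterior powers of a semistable sheaf are semistable modulo torsion \cite[Thm.\ 3.1.4]{HL}. As $N_{W_x}$ has slope $-1/4$, this gives i).

Twisting the second complex by $\ko(1)$ yields $\tau^2F_\ell\cong i^*\ko_\ell(2)[-2]\cong Q_\ell$. Dualizing it, and using $\det\kn_{\ell/X}\cong\ko_\ell(1)$, yields an exact triangle
$$C\to\DD F_\ell\to\ko_\ell(-1),$$
where $C=[\ko(-2)\to W_\ell^*\otimes\ko(-1)]$ sits in degrees $-2,-1$. Since $i^!C=0$, this gives iii).
\end{proof}

In particular, $\End(F_\ell)=\CC$ and $\End(K_x)=\Hom(K_x,\ko_x)=\CC$. Both objects are thus indecomposable, and both arrows in \eqref{eq:tri} are non-zero.

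The classes $\lambda_1=[F_\ell]$ and $\lambda_2=[Q_\ell]$ have $(\rk,\deg)=(3,-1)$ and $(-3,2)$, so a class in $A_2$ is determined by its rank and degree. From $\tau^2\lambda_1=\lambda_2$ and $\tau^3=-1$ we see that $\tau$ rotates $A_2$ by $\pi/3$. Put $\delta\coloneqq2\deg+\rk$. The six roots of $A_2$ are, up to sign,
\begin{equation}\label{eq:roots}
\lambda_1,\quad\tau\lambda_1=\lambda_1+\lambda_2,\quad\tau^2\lambda_1=\lambda_2,\qquad\text{with}\quad\delta=1,\ 2,\ 1.
\end{equation}
Finally, $\ch(\ko_\ell(1))=h^3/3+h^4/6$ by Riemann--Roch, and so
\begin{equation}\label{eq:ch}
\ch(\lambda_1)=g(h)\coloneqq3-h-\tfrac12h^2+\tfrac16h^3+\tfrac18h^4,\qquad
{\rm c}(\lambda_1)=1-h+h^2-\tfrac13h^3-\tfrac23h^4.
\end{equation}

\subsection{} The next construction is modelled on \cite{KLP}.

\begin{prop}\label{prop:t}
Let $\Sigma\subset\ka\cap\D^{\ge0}$ be a set of objects containing all $K_x[-1]$. Assume that for every $S\in\Sigma$ the sheaf $\kh^0(S)$ is torsion free and semistable of slope at most $\mu$. Then $\ka$ has a bounded t-structure with
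$$\ka^{\le0}_\Sigma=\{E\in\ka\cap\D^{\le0}\mid\Hom(E,S)=0\text{ for all }S\in\Sigma\}.$$
If $E\in\ka_\Sigma^{\ge1}$, then $E\in\D^{\ge0}$, and $\kh^0(E)$ is torsion free and has no subsheaf of slope $>\mu$.
\end{prop}

\begin{proof}
Let $\kt\subset\Coh(X)$ consist of the sheaves admitting no non-zero map to any $\kh^0(S)$. It is closed under quotients and extensions. Since $\Coh(X)$ is noetherian, $\kt$ is part of a torsion pair $(\kt,\kf)$. Tilting \cite{HRS} gives a bounded t-structure on $\Db(X)$ with
$$\ku=\{G\in\D^{\le0}\mid\kh^0(G)\in\kt\},\qquad\ku^\perp=\{G\in\D^{\ge0}\mid\kh^0(G)\in\kf\}$$
as its parts in degrees $\le0$ and $\ge1$.

We claim that $i^*\ku\subset\ku$. For $G\in\ku$, $S\in\Sigma$ and $n\le0$ we have
$$\Hom(i^*G,S[n])=\Hom(G,S[n])=0.$$
For $S=K_x[-1]$ this says that $\Hom(i^*G,\ko_x[n])=0$ for all $x$ and all $n<0$, so $i^*G\in\D^{\le0}$. The vanishing of $\Hom(i^*G,S)$ for all $S$ then says that $i^*G\in\ku$.

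Now let $G\to E$ be the truncation of $E\in\ka$ with $G\in\ku$. It factors through $i^*G\to E$, which by the claim factors through $G\to E$ again. By the universal property of the truncation, the composition $G\to i^*G\to G$ is the identity. So $G$ is a direct summand of $i^*G$ and lies in $\ka$. Hence the t-structure restricts to $\ka$.

Every non-zero sheaf in $\kf$ maps non-trivially to some $\kh^0(S)$. The image has positive rank and slope $\le\mu$, and the kernel lies in $\kf$. By induction on the rank, every non-zero sheaf in $\kf$ has positive rank and slope $\le\mu$. As $\kf$ is closed under subsheaves, the last assertion follows.
\end{proof}

Let $\kb\subset\ka$ be the heart obtained for $\Sigma=\{K_x[-1]\}_{x\in X}$ and $\mu=-1/2$. For $E\in\ka\cap\D^{\le0}$ the group $\Hom(E,K_x[-1])=\Hom(E,\ko_x[-1])$ vanishes, so in this case $\ka_\Sigma^{\le0}=\ka\cap\D^{\le0}$. Moreover,
\begin{equation}\label{eq:heart}
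E\in\kb\quad\Longrightarrow\quad\kh^j(E)=0\text{ for }j\ne-1,0\quad\text{and}\quad\delta(\kh^{-1}(E))\le0.
\end{equation}

\section{Minimal objects}\label{sec:minimal}

\subsection{} Call $E\in\ka$ \emph{minimal} if $\chi(E,E)=-2$ and $\ext^1(E,E)=4$. The class of a minimal object is a root of $A_2$. Minimality is preserved by autoequivalences and by $\DD$. The simple sheaves $F_\ell$ are minimal by Serre duality in $\ka$.

\begin{lem}\label{lem:Mukai}
For every bounded t-structure on $\ka$, a minimal object lies in a shift of the heart.
\end{lem}

\begin{proof}
We recall Mukai's inequality: an exact triangle $A\to E\to B$ in $\ka$ with $\Hom(A,B)=0$ satisfies
$$\ext^1(A,A)+\ext^1(B,B)\le\ext^1(E,E).$$
To see it, consider the vector space of morphisms $(\alpha,\varepsilon,\beta)$ from the triangle to its shift by one. Every pair $(\alpha,\beta)$ occurs, because $\Hom(B,A[2])=\Hom(A,B)^*=0$. If $\varepsilon=0$, then $\alpha$ factors through a map $A\to B$ and $\beta$ through a map $A[1]\to B[1]$, so both vanish. This proves the inequality.

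By induction, the cohomology objects $E^j$ of a minimal object satisfy $\sum\ext^1(E^j,E^j)\le4$. For $E^j\neq0$, Serre duality gives $\ext^1(E^j,E^j)=[E^j]^2+2\dim\End(E^j)$. This is at least $2$, and at least $4$ if $[E^j]\ne0$. Some $[E^j]$ is non-zero, so all other cohomology objects vanish.
\end{proof}

\begin{lem}\label{lem:pos}
If $E\in\kb$ is minimal, then $\delta(E)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Mukai}, $\DD E\in\kb[n]$ for some $n$. If $n\ge1$, then both $E$ and $E^\vee$ lie in $\D^{\le0}$, so $E$ is a vector bundle. Its class is then $\lambda_1$ or $-\lambda_2$. Hence $E$ or $E^\vee(-1)$ is a bundle of rank three and class $\lambda_1$, contradicting ${\rm c}_4(\lambda_1)\ne0$.

So $n\le0$, and by \eqref{eq:heart} the sheaf $\kh^{-1}(\DD E)=\mathcal Hom(\kh^0(E),\ko(-1))$ has $\delta\le0$. Every coherent sheaf $G$ satisfies
$$\delta(G)\ge\delta(G/{\rm torsion})=-\delta(\mathcal Hom(G,\ko(-1))).$$
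Thus $\delta(\kh^0(E))\ge0$. Together with $\delta(\kh^{-1}(E))\le0$ this gives $\delta(E)\ge0$, and $\delta$ vanishes on no root.
\end{proof}

\subsection{} The following integer takes over the role of the phase of a stable object.

\begin{definition}
The \emph{level} $\lev(E)$ of a minimal object $E$ is the integer $j$ such that $\tau^{-j}E$ lies in $\kb$ and has class $\lambda_1$.
\end{definition}

There is exactly one such $j$. Indeed, the class determines $j$ modulo $6$, a minimal object of class $\lambda_1$ lies in an even shift of $\kb$ by the two lemmas, and $\tau^6\cong[2]$. The functors $\tau$ and $[1]$ raise the level by $1$ and by $3$. Since $F_\ell$ lies in $\D^{\le0}$ but not in $\D^{\le-1}$, it has level $0$.

\begin{lem}\label{lem:order}
If $E,E'$ are minimal and $\Hom(E,E')\ne0$, then $0\le\lev(E')-\lev(E)\le6$.
\end{lem}

\begin{proof}
Let $G$ be minimal of level $0$ and write $\tau^jG\in\kb[n_j]$. As $\tau$ preserves $\ka\cap\D^{\le0}$, we have $0=n_0\le n_1\le n_2\le n_3=1$. By \eqref{eq:roots} and Lemma \ref{lem:pos}, $n_1$ and $n_2$ are even, hence zero. So minimal objects of level $j$ lie in $\kb[\lfloor j/3\rfloor]$.

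After applying a power of $\tau$, we may assume $\lev(E)=0$. Then $E\in\kb$ has no non-zero map to an object of negative level, which is the first inequality. The second follows from the first, since $\Hom(E',E[2])\neq0$.
\end{proof}

\begin{prop}\label{prop:level}
For every $\Phi\in\Aut(\ka)$ there is an integer $k$ such that $\lev(\Phi E)=\lev(E)+k$ for all minimal $E$.
\end{prop}

\begin{proof}
Let $E,E'$ be minimal with $\lev(E')=\lev(E)+2$. Then $\chi(E,E')=1$, so $\Hom(E,E'[2n])\ne0$ for some $n$, and $n=0$ by Lemma \ref{lem:order}. Hence $d\coloneqq\lev(\Phi E')-\lev(\Phi E)$ lies between $0$ and $6$. From $1=\chi(\Phi E,\Phi E')=-2\cos(\pi d/3)$ we get $d\in\{2,4\}$.

Apply this to the three consecutive pairs in $E,E',\tau^2E',E[2]$. The three values of $d$ add up to $6$, so each is $2$. Therefore $\lev(\Phi E)-\lev(E)$ depends only on the parity of $\lev(E)$. It is also unchanged by $E\mapsto E[1]$, so it is constant.
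\end{proof}

\section{The Fano variety}\label{sec:Fano}

\subsection{} The variety $F(X)$ of lines on $X$ is a smooth projective fourfold. Let $\ks$ be its tautological subbundle of rank two, and put $s\coloneqq{\rm c}_1(\ks^\vee)$ and $c\coloneqq{\rm c}_2(\ks^\vee)$. The class of $F(X)$ in the Grassmannian is ${\rm c}_4({\rm Sym}^3\ks^\vee)=9c(2s^2+c)$, see \cite{AK}. This gives the usual numbers
\begin{equation}\label{eq:numbers}
s^4=108,\qquad s^2c=45,\qquad c^2=27.
\end{equation}

\begin{lem}\label{lem:exists}
If $E$ is minimal of level $0$, then $\Hom(E,F_\ell)\ne0$ or $\Hom(F_\ell,E)\ne0$ for some line $\ell$.
\end{lem}

\begin{proof}
Suppose not. As $E$ and $F_\ell$ lie in $\kb$, Serre duality shows that
$$\Ext^n(E,F_\ell)=\Ext^n(E,\ko_\ell(-2))=H^{1-n}(\ell,E|_\ell)^*$$
vanishes for all $\ell$ and all $n\ne1$. Let $p\colon\PP(\ks)\to F(X)$ and $q\colon\PP(\ks)\to X$ be the projections from the universal line. By base change, $V\coloneqq Rp_*Lq^*E$ is a vector bundle of rank $-\chi(E,F_\ell)=2$.

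Let $a,b$ be the Chern roots of $\ks^\vee$ and $u\coloneqq a-b$, so that $u^2=s^2-4c$. With $g$ as in \eqref{eq:ch}, Grothendieck--Riemann--Roch for $p$ reads
$$\ch(V)=\frac{g(a)}{1-e^{-u}}+\frac{g(b)}{1-e^{u}}
=\frac{g(a)+g(b)}2+\frac{g(a)-g(b)}{u}\Big(1+\frac{u^2}{12}-\frac{u^4}{720}\Big),$$
where
\begin{align*}
\tfrac12(g(a)+g(b))&=3-\tfrac12s-\tfrac14(s^2-2c)+\tfrac1{12}(s^3-3sc)+\tfrac1{16}(s^4-4s^2c+2c^2),\\
\tfrac1u(g(a)-g(b))&=-1-\tfrac12s+\tfrac16(s^2-c)+\tfrac18(s^3-2sc).
\end{align*}
By \eqref{eq:numbers} we have $s^2u^2=-72$, $cu^2=-63$ and $u^4=180$. Hence
$$\ch_1(V)=-s,\qquad\ch_2(V)=-\tfrac16u^2,\qquad\ch_4(V)=-\tfrac98-\tfrac18+\tfrac14=-1.$$
But a bundle of rank two satisfies $48\ch_4=4\ch_2^2+4\ch_1^2\ch_2-\ch_1^4$, and for $V$ the right hand side is $20+48-108=-40$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:lines}
Every minimal object of level $j$ is isomorphic to $\tau^jF_\ell$ for a unique line $\ell$.
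\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:objects}, ii). For existence, let $E$ be minimal of level $0$ and choose $\ell$ as in Lemma \ref{lem:exists}.

Assume first that there is a non-zero map $E\to F_\ell$. Apply Proposition \ref{prop:t} to $\Sigma=\{K_x[-1]\}_{x\in X}\cup\{F_\ell\}$ and $\mu=-1/3$. Since $E\notin\ka^{\le0}_\Sigma$, Lemma \ref{lem:Mukai} gives $E\in\ka_\Sigma^{\ge1}$. As also $E\in\D^{\le0}$, it is a torsion free sheaf without subsheaves of slope $>-1/3$. It has rank $3$ and degree $-1$, so it is stable. The map $E\to F_\ell$ is therefore injective. Its cokernel has trivial Chern character and hence vanishes.

Assume now that $\Hom(F_\ell,E)\ne0$. Both objects lie in $\kb$ and $\chi(F_\ell,E)<0$, so also $\Ext^1(F_\ell,E)\ne0$. The anti-equivalence $\tau^{-2}\DD$ fixes $F_\ell$. It thus sends $E$ to a minimal object $E'$ of class $\lambda_1$ with non-zero maps to $F_\ell$ and to $F_\ell[1]$. The level of $E'$ is divisible by $6$, and so it is $0$ by Lemma \ref{lem:order}. The first case gives $E'\cong F_\ell$, whence $E\cong F_\ell$.
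\end{proof}

\subsection{} The configuration of the lines can be read off from $\ka$. Every $x\in X$ lies on infinitely many lines, as these are cut out by three equations in $\PP^4$. The lines through a general point are \emph{free}, i.e.\ have globally generated normal bundle \cite[Sec.\ II.3]{Kol}. Write $\ell\sim m$ if $\Ext^1(F_\ell,Q_m)\ne0$.

\begin{lem}\label{lem:incidence}
{\rm i)} The relation $\sim$ is symmetric, and the set $\{m\mid m\sim\ell\}$ determines $\ell$.

{\rm ii)} If $\ell$ is free, then $\dim\Hom(F_\ell,Q_\ell)=2$.
\end{lem}

\begin{proof}
By adjunction, $\Ext^n(F_\ell,Q_m)=\Ext^n_m(F_\ell|_m,\ko_m(-1))$.

i) Let $\ell\ne m$. If the lines are disjoint, then $F_\ell|_m$ is a subbundle of degree $-1$ of a trivial bundle. It is thus $\ko_m^{\oplus2}\oplus\ko_m(-1)$, and $\ell\not\sim m$. If they meet, then the direct summand $\kh^0(F_\ell|_m)$ of $F_\ell|_m$ has torsion at the common point, where its fibre dimension jumps. So $\ell\sim m$. Hence distinct lines are related exactly when they meet, and $\sim$ is symmetric.

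Given $\ell\ne\ell'$, pick $x\in\ell\setminus\ell'$. The plane spanned by $x$ and $\ell'$ is not contained in $X$, so it contains at most three lines of $X$. Any line $m\neq\ell$ of $X$ through $x$ and not in this plane meets $\ell$ but not $\ell'$.

ii) Put $\kn\coloneqq\kn_{\ell/X}$ and tensor $0\to F_\ell\to W_\ell\otimes\ko\to I_\ell(1)\to0$ with $\ko_\ell$. We have $\mathcal Tor_1(I_\ell(1),\ko_\ell)\cong(\bigwedge^2\kn^\vee)(1)\cong\kn$, and the kernel of $W_\ell\otimes\ko_\ell\twoheadrightarrow\kn^\vee(1)$ is a line bundle of degree $-2$. This gives
$$0\to\kn\to\kh^0(F_\ell|_\ell)\to\ko_\ell(-2)\to0.$$
For free $\ell$ one has $\Hom(\kn,\ko_\ell(-1))=0$, and the assertion follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:nonspecial}}
Automorphisms of $X$ preserve $\ko(1)$, so they commute with $i^!$ and $\tau$, and the map in the theorem is a homomorphism. If $\sigma_*\tau^k\cong{\rm id}$, then $\tau^kF_{\sigma(\ell)}\cong F_\ell$ forces $k=0$, and $K_{\sigma(x)}\cong K_x$ forces $\sigma={\rm id}$. By Proposition \ref{prop:level}, it remains to show that a level preserving $\Phi\in\Aut(\ka)$ is of the form $\sigma_*$.

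\smallskip
\emph{Lines.} By Proposition \ref{prop:lines}, there are bijections $f_j$ of the set of lines with $\Phi(\tau^jF_\ell)\cong\tau^jF_{f_j(\ell)}$, and $f_6=f_0$. Since $Q_m\cong\tau^2F_m$, we have $\ell\sim m$ if and only if $f_j(\ell)\sim f_{j+2}(m)$. Thus
$$f_2(\ell)\sim f_4(m)\iff\ell\sim m\iff m\sim\ell\iff f_4(m)\sim f_0(\ell),$$
and Lemma \ref{lem:incidence}, i) gives $f_2=f_0$. So for $x\in\ell$ and $m\coloneqq f_0(\ell)$, the image of \eqref{eq:tri} is an exact triangle
\begin{equation}\label{eq:image}
F_m\xrightarrow{\ \varphi\ }Q_m\to\Phi K_x,\qquad\varphi\ne0.
\end{equation}
In particular, $\Phi K_x\in\D^{\le0}$ for all $x$.

By \eqref{eq:adj}, the functor $\Phi\circ i^!\colon\Db(X)\to\Db(X)$ has a Fourier--Mukai kernel $\kp$. Its restriction to $\{x\}\times X$ is $\Phi K_x$. Hence $\kp$ has no cohomology in positive degrees, and the ordinary restriction of the sheaf $\kg\coloneqq\kh^0(\kp)$ to $\{x\}\times X$ is $\kh^0(\Phi K_x)$.

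\smallskip
\emph{Points.} We claim that for every $x$ there is a point $y$ with $\Phi K_x\cong K_y$. For general $x$ the line $\ell$ is free, so $\Hom(F_m,Q_m)\cong\Hom(F_\ell,Q_\ell)$ has dimension two. The map
$$i^!\colon\Hom(\ko_m(-2),\ko_m(-1))\to\Hom(F_m,Q_m)$$
is injective, because the first arrow in \eqref{eq:tri} is never zero. It is therefore bijective, and the cone of $\varphi$ is $K_y$ for some $y\in m$.

It follows that the support of $\kg$ dominates the first factor of $X\times X$, and so surjects onto it. For arbitrary $x$ we thus find $y$ with $\Hom(\Phi K_x,K_y)=\Hom(\Phi K_x,\ko_y)\ne0$. Since $\Hom(F_m[1],\ko_y)=0$, the triangle \eqref{eq:image} yields a non-zero map $\psi\colon Q_m\to K_y$ with $\psi\circ\varphi=0$. Now $\Hom(Q_m,K_y)=\Hom(\ko_m(-1),\ko_y)$, so $y\in m$, and up to a scalar $\psi$ is the second arrow of the triangle $F_m\to Q_m\to K_y$. Hence $\varphi$ factors through the first arrow. As $\End(F_m)=\CC$, it is a non-zero multiple of that arrow. This proves the claim.

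\smallskip
\emph{The kernel.} The sheaf $\kg$ restricts to a sheaf of length one on each $\{x\}\times X$. Its scheme-theoretic support $\Gamma$ is thus finite over the first factor, and ${\rm pr}_{1*}\kg$ is a line bundle $\ko(n)$. The $\ko_X$-algebra ${\rm pr}_{1*}\ko_\Gamma$ embeds into $\mathcal End(\ko(n))=\ko_X$, so $\Gamma$ is the graph of a morphism $\sigma\colon X\to X$. As $\Phi K_x\cong K_{\sigma(x)}$, this morphism is injective, hence an automorphism.

Composing the truncation $\kp\to\kg$ with the kernel of $i^!$ gives a morphism between the kernels of the functors
$$\Phi\circ i^!\quad\text{and}\quad i^!\circ\sigma_*(\,\cdot\otimes\ko(n)).$$
On $\{x\}\times X$ it is adjoint to the truncation $K_{\sigma(x)}\to\ko_{\sigma(x)}$. It is thus a non-zero endomorphism of $K_{\sigma(x)}$, and so invertible. Hence the two kernels are isomorphic.

In particular, $i^!\ko(n-1)=i^!\ko(n-3)=0$. On the other hand, $\Hom(F_\ell,\ko(t))\ne0$ for $t\ge0$, and the Koszul relations show that $\Ext^4(F_\ell,\ko(t))=H^0(F_\ell(-t-3))^*\ne0$ for $t\le-4$. Therefore $n=0$, and restricting to $\ka$ gives $\Phi\cong\sigma_*$.\qed

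\subsection{Proof of Theorem \ref{thm:main}}
i) A very general cubic is non-special \cite{Has} and has no non-trivial automorphisms \cite{MM}. By Theorem \ref{thm:nonspecial}, $\Aut(\ka_X)$ is then infinite cyclic with generator $\tau$, and $[1]\cong\tau^3$. Multiplication by $h$ annihilates $H^{3,1}(X)$, so tensoring with $\ko(-1)$ acts trivially on $\widetilde H^{2,0}$. By \eqref{eq:tau}, $\tau$ acts on it as $-1$. Hence $\Aut_s(\ka_X)$ is generated by $\tau^2$, and $[2]\cong(\tau^2)^3$.

\smallskip
ii) The four positive directions are spanned by $A_2$ and by the real and imaginary parts of a generator of $\widetilde H^{2,0}$. By Proposition \ref{prop:level}, a FM-autoequivalence acts on $A_2$ as a power of $\tau$, which is a rotation. On $\widetilde H^{2,0}$ it acts by a non-zero complex number, which preserves the orientation of the second plane.\qed

\begin{remark}
Proposition \ref{prop:level} and the three steps above apply without change to a FM-equivalence $\ka_X\cong\ka_{X'}$ for two non-special cubics. Up to a power of $\tau$, such an equivalence is induced by an isomorphism $X\cong X'$. In \cite[Thm.\ 1.5, i)]{Huy}, the existence of an isomorphism is deduced from the Global Torelli theorem.
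\end{remark}

\end{document}
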